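# An extremal proof of the expurgated error exponent for multiple-access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the universal expurgated bound of Nazari, Anastasopoulos and Pradhan for the discrete memoryless multiple-access channel (MAC). We assign a weight to each small set of codewords and choose the code that maximizes the weight of the singletons minus the weight of the larger sets. One identity then bounds the error probability by the total weight. The proof uses no code ensemble, expurgation step, shell intersections or continuity argument. It works for any number of senders and loses only polynomial factors.

## 1. The theorem and its history

### Setting

Alphabets are finite, logarithms are binary, $|t|^+=\max\{t,0\}$, $\inf\emptyset=\infty$ and $2^{-\infty}=0$. There are $K$ senders. The case of interest is $K=2$, and we use $K=1$ for a boundary case.

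Fix a time-sharing sequence $\mathbf u\in\mathcal U^n$. Sender $k$ has a rate $R_k\ge0$ and an $n$-type $P_k$ on $\mathcal U\times\mathcal X_k$ whose first marginal is the type of $\mathbf u$. Let $\mathcal T_k$ be the set of sequences $\mathbf x$ such that $(\mathbf u,\mathbf x)$ has type $P_k$. The memoryless channel $W(z|u,x_1,\dots,x_K)$ may depend on the current letter of $\mathbf u$, although an ordinary MAC does not.

A *code* $C$ gives sender $k$ a list of $M_k$ codewords from $\mathcal T_k$. Different list entries count as different codewords, even if they are equal as sequences. A *message* $T$ is a set consisting of one codeword of each sender.

Let $\alpha$ be any function of joint distributions with values in $(-\infty,\infty]$. On receiving $\mathbf z$, the *$\alpha$-decoder* outputs the message $T$ for which the joint type of $(\mathbf u,T,\mathbf z)$ minimizes $\alpha$. Maximum likelihood and minimum equivocation decoding are examples. Let $e(C,W)$ be the average error probability, with ties counted as errors.

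**All entropies and mutual informations are conditional on $U$, and we omit this from the notation.** For a set $S$ of input variables, put
$$J(S)=\sum_{v\in S}H(v)-H(S),\qquad R(S)=\sum_{v\in S}R_v,$$
where $R_v$ is the rate of the sender of $v$.

### The exponents

Let $T=\{X_1,\dots,X_K\}$. Form $T'$ by replacing one or more of the $X_k$ by new variables $\tilde X_k$, and put $N=T'\setminus T$. A *configuration* is such a choice together with a joint distribution $V$ of $(U,T,N,Z)$ satisfying two conditions:

* each pair $(U,X_k)$ and $(U,\tilde X_k)$ has law $P_k$;
* $\alpha(V_{UT'Z})\le\alpha(V_{UTZ})$.

With $D=D(V_{Z|UT}\|W|V_{UT})$, its *cost* is
$$c(V)=D+J(T)+\bigl|J(N)+I(N\wedge T,Z)-R(N)\bigr|^+. \tag{1}$$
For nonempty $S\subseteq T\cup N$, consider the constraint
$$J(S)\le R(S)-\max_{v\in S}R_v. \tag{2}$$
We define three infima of the cost:

* $E_r$ is taken over all configurations.
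* $E_{ex}$, for $K=2$, is taken over those satisfying (2) for every $S$ that involves both senders.
* $E^*$ is taken over those satisfying (2) for every $S$.

Thus $E^*\ge E_{ex}\ge E_r$.

This $E_{ex}$ is exactly the expurgated exponent of [1]. Write $X,Y$ for $X_1,X_2$. The choices $N=\{\tilde X\},\{\tilde Y\},\{\tilde X,\tilde Y\}$ turn (1) into the objectives $E_X,E_Y,E_{XY}$ of [1]. The constraints of [1] have the form $F\le\min\{R_X,R_Y\}$, where $F$ is one of the functions $F_U,F_X,F_Y,F_{XY}$. By the chain rule, these $F$ are the quantities $J(S)-R(S)+R_X+R_Y$, with $S$ running over the pairs, triples and quadruple that involve both senders. So each constraint is (2).

The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 4]). *Let $P_{UXY}$ be an $n$-type with $X-U-Y$, let $\mathbf u$ have type $P_U$, and put $P_1=P_{UX}$ and $P_2=P_{UY}$. Let $R_X,R_Y\ge0$ and $\delta>0$. If $n\ge n_1(|\mathcal U|,|\mathcal X|,|\mathcal Y|,|\mathcal Z|,\delta)$, there is a code with*
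$$M_X\ge\tfrac12\,2^{n(R_X-\delta)},\qquad M_Y\ge\tfrac12\,2^{n(R_Y-\delta)}$$
*such that $e(C,W)\le2^{-n(E_{ex}-5\delta)}$ for every MAC $W:\mathcal X\times\mathcal Y\to\mathcal Z$.*

### Previous work

For one sender, this form of the expurgated bound is due to Csiszár and Körner [3], who used graph decomposition. Somekh-Baruch, Scarlett and Guillén i Fàbregas [4] obtained that exponent by a recursive random construction.

For two senders, Liu and Hughes [5] proved the universal random coding bound that Theorem A improves. Haim, Kochman and Erez [6] obtained further gains for additive and nearly additive channels by using linear codes.

The proofs of Theorem A known to me are those in [1] and its precursor [2]. The proof in [1] has five stages:

1. Bound four packing functions, type by type, for a random code.
2. Expurgate one codebook.
3. Determine which joint types survive.
4. Bound three error events by counting intersections of shells.
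5. Remove the slack in the constraints by continuity.

Farkas and Kói [7] streamlined the first stage using multi-information, but did not carry out the expurgation.

### What is new

The contribution is the proof. An extremal choice of code (Lemma 1) replaces stages 1–3. An identity for a single output sequence (Lemma 2) replaces stage 4. Stage 5 disappears because the extremal code satisfies (2) exactly.

The proof gives a stronger, nonasymptotic statement. Let $q$ be the largest alphabet size, and define two polynomials in $n$:
$$p=(n+1)^{q^{2K+2}},\qquad m=3Kp^2.$$

**Theorem B.** *Suppose $2^{nR_k}\ge m$ for all $k$. There is a code with $M_k=\lfloor2^{nR_k}/m\rfloor$ such that, simultaneously for all $W$ and all $\alpha$,*
$$e(C,W)\le p\,(8m)^K\,2^{-nE^*}.$$

Some ingredients have precedents. Weights like ours normalize the type counts inside the packing-lemma proofs of [1, 7], following [8]. The functional we maximize is a weighted form of "vertices minus edges" from the deletion method [9, Chapter 3]. Choosing a code that cannot be improved goes back to Gilbert and Feinstein.

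Theorem numbers from [1] refer to the October 2010 arXiv version. I have not consulted the later journal version, which as I recall expurgates both codebooks. I therefore claim no priority for the additional constraints in $E^*$.

## 2. The proof

Information quantities of sequences refer to their joint type and are conditional on $\mathbf u$. We use only three textbook facts [8, Chapter 2]. Let $S$ be a set of at most $2K$ input sequences. Then
$$\sum_{\mathbf a}2^{-nH(\mathbf a|S)}\le p, \tag{3}$$
$$|\mathcal T_k|\ge 2^{nH(v)}/p\qquad(v\in\mathcal T_k), \tag{4}$$
$$W^n(\mathbf z|\mathbf u,T)=2^{-n[D+H(\mathbf z|T)]}. \tag{5}$$
In (3), $\mathbf a$ ranges over $\mathcal X_k^n$ or over $\mathcal Z^n$. The bound holds because there are at most $p$ conditional type classes given $(\mathbf u,S)$, and each contributes at most 1. In (5), $D$ is evaluated at the type of $(\mathbf u,T,\mathbf z)$.

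Since $I(v\wedge S)=H(v)-H(v|S)$, facts (3) and (4) give
$$\frac1{|\mathcal T_k|}\sum_{v\in\mathcal T_k}2^{nI(v\wedge S)}\le p^2. \tag{6}$$

A *cluster* is a nonempty set of at most $2K$ codewords, from any senders. Its *weight* is
$$w(S)=2^{n[J(S)-R(S)]}.$$
Thus $w(v)=2^{-nR_v}$ for a single codeword, and for $v\notin S$,
$$w(S\cup\{v\})=w(v)\,w(S)\,2^{nI(v\wedge S)}. \tag{7}$$
All sums over $S$ below are over clusters.

### The code

**Lemma 1.** *There is a code with $M_k=\lfloor2^{nR_k}/m\rfloor$ in which every cluster satisfies (2) and $\sum_Sw(S)\le1$.*

*Proof.* Consider the finitely many codes in which each sender $k$ has at most $\lfloor2^{nR_k}/m\rfloor$ codewords. Empty lists are allowed. Choose one that maximizes
$$G=\sum_vw(v)-\sum_{|S|\ge2}w(S).$$

*Removing a codeword $v$ does not increase $G$.* Hence
$$\sum_{S\ni v,\ |S|\ge2}w(S)\le w(v).$$
In particular, $w(S)\le2^{-nR_v}$ whenever $v\in S$. This is (2).

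*The empty code has $G=0$.* Hence our code has $G\ge0$, and
$$\sum_Sw(S)\le2\sum_vw(v)\le\frac{2K}{m}=\frac{2}{3p^2}<1. \tag{8}$$

*Every list is full.* Otherwise some sender $k$ has room for another codeword. By (7), appending $v\in\mathcal T_k$ changes $G$ by
$$2^{-nR_k}\Bigl(1-\sum_{|S|<2K}w(S)\,2^{nI(v\wedge S)}\Bigr).$$
By (6) and (8), the average of the bracket over $v\in\mathcal T_k$ is at least $1/3$. So some $v$ increases $G$, a contradiction. ∎

### The error probability

Suppose that $T$ is sent and the output $\mathbf z$ causes an error. Then some message $T'\ne T$ has an $\alpha$-value no larger than that of $T$. With $N=T'\setminus T$, the joint type of $(\mathbf u,T,N,\mathbf z)$ is a configuration. We say that it *occurs* in the code.

**Lemma 2.** *Let $C$ be any code with nonempty lists. If every configuration occurring in $C$ costs at least $E$, then*
$$e(C,W)\le4^Kp\;2^{-nE}\,\Bigl(\prod_k\frac{2^{nR_k}}{M_k}\Bigr)\sum_Sw(S).$$

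*Proof.* Put $R=R_1+\dots+R_K$ and $g_{\mathbf z}(S)=w(S)\,2^{-nH(\mathbf z|S)}$. Take an error $(T,T',\mathbf z)$ with configuration $V$. By (5),
$$W^n(\mathbf z|\mathbf u,T)=2^{n[R-D-J(T)]}\,g_{\mathbf z}(T).$$
We have $J(T\cup N)=J(T)+J(N)+I(N\wedge T)$ and $H(\mathbf z|T)-H(\mathbf z|T,N)=I(N\wedge\mathbf z|T)$. Therefore
$$g_{\mathbf z}(T\cup N)=2^{n[J(N)+I(N\wedge T,\mathbf z)-R(N)]}\,g_{\mathbf z}(T).$$
Comparing these two equations with (1) gives the identity
$$W^n(\mathbf z|\mathbf u,T)=2^{n[R-c(V)]}\max\{g_{\mathbf z}(T),\,g_{\mathbf z}(T\cup N)\}.$$
Both $T$ and $T\cup N$ are clusters containing $T$. So every $\mathbf z$ that causes an error for $T$ satisfies
$$W^n(\mathbf z|\mathbf u,T)\le2^{n(R-E)}\sum_{S\supseteq T}g_{\mathbf z}(S).$$
Sum over these $\mathbf z$. By (3), the error probability of message $T$ is at most
$$p\,2^{n(R-E)}\sum_{S\supseteq T}w(S).$$
Now average over the $\prod_kM_k$ messages. A cluster has at most $4^K$ subsets, so it contains at most $4^K$ messages. ∎

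### Proof of Theorem B

Take the code of Lemma 1, which depends on neither $W$ nor $\alpha$. Every configuration occurring in it satisfies (2) for all $S$, so it costs at least $E^*$. Since $2^{nR_k}\ge m$, we have $M_k\ge2^{nR_k}/(2m)$. Lemma 2 now gives the bound. ∎

### Proof of Theorem A

Choose $n_1$ so that $p(8m)^K\le2^{n\delta}$ for all $n\ge n_1$, in each application of Theorem B below. This choice depends only on $\delta$ and the alphabet sizes.

A sender of rate $R_k>\delta$ then satisfies $2^{nR_k}\ge m$ and $\lfloor2^{nR_k}/m\rfloor\ge\frac122^{n(R_k-\delta)}$. A sender of rate at most $\delta$ needs only one codeword.

If both rates exceed $\delta$, apply Theorem B with $K=2$ and use $E^*\ge E_{ex}$. If neither does, use a single message, which has error probability zero.

By symmetry, the remaining case is $R_Y\le\delta<R_X$. Give the second sender one codeword $\mathbf y\in\mathcal T_2$. Apply Theorem B with $K=1$, time-sharing sequence $(\mathbf u,\mathbf y)$ and type $P_{UXY}$.

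We check that the resulting exponent is at least $E_{ex}$, writing the conditioning explicitly. Each configuration in the one-sender infimum has
$$V_{UXY}=V_{U\tilde XY}=P_{UXY},\qquad I(X\wedge\tilde X|UY)\le R_X.$$
The Markov condition gives $I(X\wedge Y|U)=I(\tilde X\wedge Y|U)=0$. Viewed as a two-sender configuration with $N=\{\tilde X\}$, it therefore has
$$J(X,Y)=J(\tilde X,Y)=0,\qquad J(X,Y,\tilde X)=I(X\wedge\tilde X|UY)\le R_X.$$
So it satisfies the constraints defining $E_{ex}$. Its cost is the same in both views, because $J(X,Y)=0$ and $I(\tilde X\wedge XYZ|U)=I(\tilde X\wedge XZ|UY)$.

In all cases $e(C,W)\le2^{-n(E_{ex}-\delta)}$, which proves the theorem. ∎

## 3. Complements

Nothing in this section is needed for the proof above. Here $K=2$.

**Comparison with Liu and Hughes.** Take minimum equivocation decoding, $\alpha(V_{UTZ})=H(T|Z)$. In a configuration, put $L=T\cap T'$ and $O=T\setminus T'$. The decoding condition says $H(N|L,Z)\le H(O|L,Z)$. Hence
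$$J(N)+I(N\wedge T,Z)=\sum_{v\in N}H(v)-H(N|T,Z)\ \ge\ \sum_{v\in O}H(v)-H(O|L,Z).$$
The right side is $I(X\wedge YZ)$, $I(Y\wedge XZ)$ or $I(X\wedge Y)+I(XY\wedge Z)$. Substituting these into (1) gives the three objectives of [5]. So $E_r$, $E_{ex}$ and $E^*$ are all at least the Liu–Hughes exponent, as in [1, Theorem 5].

**Random and typical codes.** Draw the codewords independently and uniformly from the $\mathcal T_k$, with $2^{n(R_k-\delta)}\le M_k\le2^{nR_k}$. Iterating (6) gives $\mathbb E\,2^{nJ(S)}\le p^6$ for every cluster. Also
$$\sum_S2^{-nR(S)}\le\prod_v\bigl(1+2^{-nR_v}\bigr)\le9.$$
So $\mathbb E\sum_Sw(S)\le9p^6$, and Lemma 2 gives
$$\mathbb E\,e(C,W)\le144\,p^7\,2^{-n(E_r-2\delta)}.$$
For large $n$, this implies the upper bound in [1, Theorem 2].

By Markov's inequality, $\sum_Sw(S)\le2^{n\delta}$ with probability at least $1-9p^62^{-n\delta}$. In that event every cluster has $J(S)\le R(S)+\delta$. Lemma 2 then gives $e(C,W)\le16p\,2^{-n(E-3\delta)}$, where $E$ is the infimum of the cost under these constraints. This yields the typical-code upper bound of [1, Theorem 3] with its constraints relaxed by $\delta$.

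**An example.** Let $U$ be constant, let $P_{XY}$ be uniform on $\{0,1\}^2$, and let $4$ divide $n$. Take the noiseless channel $Z=(X,Y)$, the metric $\alpha(V)=V\{Z\ne(X,Y)\}$, and $R_X=R_Y=r<1$.

In a configuration of finite cost, $Z=(X,Y)$ almost surely, so each new variable equals the one it replaces. If $\tilde X\in N$, this forces $J(X,\tilde X)=1$ and $J(X,Y,\tilde X)\ge1$, and symmetrically if $\tilde Y\in N$. Let $V_0$ be the finite-cost configuration with $N=\{\tilde X\}$ and $X,Y$ independent. It has $J(X,Y,\tilde X)=1$ and cost $1-r$. Three conclusions follow.

1. At $r=1/2$ we have $E_{ex}\le1/2$ but $E^*=\infty$. So Theorem B can be strictly stronger than Theorem A.

2. For $r<1/2$ we have $E_{ex}=\infty$, so $E_{ex}$ is discontinuous in the rates. Continuity alone therefore cannot remove slack from (2) uniformly in the rates. Lemma 1 avoids this difficulty.

3. Theorems 2 and 3 of [1] also assert lower bounds on the error probability of random codes. These are separate from Theorem A and are not proved here. The one in Theorem 3 is false as stated. At $r=2/5$, the configuration $V_0$ lies in its constraint set, since $F_U=0$, $F_X=3/5\le R_X+R_Y$ and $I(\tilde X\wedge XYZ)=1\ge R_X$. That theorem would then give $e(C,W)>0$ for almost all codes. But a codebook contains a repeated sequence with probability at most $2^{4n/5}/\binom n{n/2}\to0$, and $e(C,W)=0$ when neither codebook does.

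## References

[1] A. Nazari, A. Anastasopoulos and S. S. Pradhan, *Error exponent for multiple-access channels: lower bounds*, arXiv:1010.1303 (2010). Journal version: IEEE Trans. Inf. Theory 60 (2014).

[2] A. Nazari, A. Anastasopoulos and S. S. Pradhan, *A new universal random-coding bound for average probability error exponent for multiple-access channels*, arXiv:0901.0948.

[3] I. Csiszár and J. Körner, *Graph decomposition: a new key to coding theorems*, IEEE Trans. Inf. Theory 27 (1981).

[4] A. Somekh-Baruch, J. Scarlett and A. Guillén i Fàbregas, *Generalized random Gilbert–Varshamov codes*, arXiv:1805.02515.

[5] Y.-S. Liu and B. L. Hughes, *A new universal random coding bound for the multiple-access channel*, IEEE Trans. Inf. Theory 42 (1996).

[6] E. Haim, Y. Kochman and U. Erez, *Distributed structure: joint expurgation for the multiple-access channel*, arXiv:1207.1345.

[7] L. Farkas and T. Kói, *Random access and source-channel coding error exponents for multiple access channels*, arXiv:1301.6412.

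[8] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[9] N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.
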